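\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sec}{\mathcal{S}}
\newcommand{\word}{\mathsf{w}}

\begin{document}

\title{Analysis of the order barrier for unconditionally stable splitting methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Sheng--Suzuki barrier limits splitting methods with positive substeps and positive weights to second order. It leaves open whether unconditional stability itself does so. This paper settles the question for non-commuting, dissipative linear operators in Hilbert space. If all operators but one are sectorial, there is no barrier. Methods of every order are constructed, with real weights, from forward flows or from backward Euler solves. They are proven contractive and convergent for any sequence of time steps. If two operators are allowed to be arbitrary dissipative operators, the maximal order is two. This holds for any number of stages and steps and for arbitrary complex weights, and $2\times2$ matrices already exhibit the instability.
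\end{abstract}

\section{Introduction}

Large simulations of transport, diffusion and reaction are rarely advanced by one coupled solve. The operator is split, by physical process or by coordinate direction, and the pieces are treated one at a time, e.g., Hundsdorfer and Verwer \cite{HV}, Blanes, Casas and Murua \cite{BCM}. The standard schemes, those of Strang \cite{Strang} and of Peaceman and Rachford \cite{PR}, are second order accurate. Sheng \cite{Sheng} and Suzuki \cite{Suzuki} proved that this cannot be improved while substeps and weights remain \emph{positive}. Positivity, however, is only a sufficient condition for \emph{stability}. Extrapolated, corrected, multistep and alternating direction implicit (ADI) schemes use negative weights and can have any order. Herein we determine when such a scheme can be unconditionally stable.

Let $H$ be a complex Hilbert space with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. We consider
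\begin{equation}\label{eq:ivp}
u'+(A_1+\dots+A_d)u=f,\qquad u(0)=u_0,
\end{equation}
where each $A_i$ is maximal accretive, with numerical range in a sector $|\arg z|\le\alpha_i\le\pi/2$. The operators may be unbounded, and for stability nothing is assumed about their commutators. Symmetric diffusion has $\alpha_i=0$. Advection and wave propagation have $\alpha_i=\pi/2$. We prove that the attainable order of unconditionally stable splitting methods is
\[
\begin{cases}
\text{unlimited},&\text{if at most one }\alpha_i\text{ equals }\pi/2,\\
\text{two},&\text{if at least two }\alpha_i\text{ equal }\pi/2.
\end{cases}
\]
The simplest new method applies when $A_1$ is any maximal accretive operator and $A_2$ is self-adjoint and nonnegative. With time step $k$ and $f=0$, it reads
\begin{equation}\label{eq:third}
u_{n+1}=\Big(\Phi^6-\tfrac14\big[\,2\Phi-V,[\Phi,V]\,\big]\Big)u_n,\qquad
V=e^{-\frac k6A_1},\quad \Phi=e^{-\frac k{12}A_1}e^{-\frac k6A_2}e^{-\frac k{12}A_1}.
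\end{equation}
It has order three, uses real forward substeps only, and satisfies $\|u_{n+1}\|\le\|u_n\|$ for every $k>0$.

The construction shares a feature with the analysis by Layton, Pei, Qin and Trenchea \cite{LPQT} of the $G$-stable method of Dahlquist, Liniger and Nevanlinna \cite{DLN}. There, variable step, long time stability comes from one identity, in which the energy \emph{does not depend on the time steps} and the dissipation is \emph{known exactly}. We start from an identity of this kind for $N$ substeps of a low order splitting $\Phi$,
\[
\|\Phi^Nu\|^2+\D(u)^2=\|u\|^2,\qquad
\D(u)^2=\sum_{j=0}^{N-1}\big(\|\Phi^ju\|^2-\|\Phi^{j+1}u\|^2\big).
\]
We then build a high order correction solely from quantities that $\D$ controls. A quarter of the dissipation absorbs the correction, and the energy is unchanged.

Section \ref{sec:methods} defines the class of methods, states the main theorem and gives the basic energy inequality. Section \ref{sec:prelim} collects notation and preliminaries. Section \ref{sec:stab} constructs the methods of order $p$ and proves their variable step, long time stability. Their error is estimated in Section \ref{sec:error}. Section \ref{sec:barrier} proves the barrier, in a quantitative form. The method \eqref{eq:third} is verified in Section \ref{sec:example}.

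\subsection{Related work}

The closest result is that of Sheng \cite{Sheng}: a linear combination, with positive weights, of products of forward flows has order at most two. Related sign restrictions were proven by Suzuki \cite{Suzuki} and Goldman and Kaper \cite{GK}, and for processed methods by Blanes and Casas \cite{BC}. These theorems draw their conclusions from the signs of the coefficients. The barrier in Section \ref{sec:barrier} assumes stability alone, as does that of Dahlquist \cite{D63} for linear multistep methods.

Negative weights arise when Strang's formula is extrapolated, as proposed by Schatzman \cite{Schatzman}. Descombes \cite{Descombes} proved convergence of such a scheme for reaction-diffusion systems, using the structure of that problem. Another route is through complex substeps, introduced for analytic semigroups by Castella, Chartier, Descombes and Vilmart \cite{CCDV} and Hansen and Ostermann \cite{HOb}, and developed by Blanes, Casas, Chartier and Murua \cite{BCCM}. These methods are stable when the substeps stay inside the sectors of analyticity, which ties the coefficients to the angles $\alpha_i$. Beauchard, Laurent and Marbach \cite{BLM} solve the order conditions to every order with forward real substeps for one operator and complex substeps for the other.

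High order ADI methods were derived from the BDF family by Bruno and Cubillos \cite{BrC} and from general linear methods by Sarshar, Roberts and Sandu \cite{SRS}. The stability of high order ADI methods is usually assessed on scalar test equations, that is, for commuting operators. We know of no earlier method of order three or more, with real forward substeps, that is proven unconditionally stable for the non-commuting classes treated here. Nor do we know of an earlier barrier for splitting that permits weights of both signs.

\section{Splitting methods}\label{sec:methods}

For $0\le\alpha\le\pi/2$, let $\Sec(\alpha)$ be the class of maximal accretive operators $X$ with $(Xv,v)\in\{te^{i\varphi}:t\ge0,\ |\varphi|\le\alpha\}$ for all $v$ in the domain of $X$. A matrix belongs to $\Sec(\pi/2)$ exactly when it is accretive, $X+X^*\ge0$. We write $X_i=kA_i$.

\begin{definition}\label{def:method}
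A \emph{splitting method} with $r$ values is an $r\times r$ array $M(X_1,\dots,X_d)$ whose entries are finite complex linear combinations of products
\begin{equation}\label{eq:product}
\varphi_1(X_{i_1})\varphi_2(X_{i_2})\cdots\varphi_n(X_{i_n}),
\end{equation}
each $\varphi_j$ being holomorphic on a neighborhood of $\{\Re z\ge0\}$. We require that $1$ is an algebraically simple eigenvalue of the $r\times r$ matrix $M_0=M(0,\dots,0)$, with eigenvector $e$.

The method has \emph{order} $p$ if, for all square matrices $A_1,\dots,A_d$, there are matrices $S(k)\to e\otimes I$ such that
\begin{equation}\label{eq:order}
M(kA_1,\dots,kA_d)\,S(k)=S(k)\,e^{-k(A_1+\dots+A_d)}+O(k^{p+1}),\qquad k\downarrow0.
\end{equation}
It is \emph{unconditionally stable} for the angles $\alpha_1,\dots,\alpha_d$ if $M(X_1,\dots,X_d)$ has spectral radius at most one for all matrices $X_i\in\Sec(\alpha_i)$.
\end{definition}

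For $f=0$, one step multiplies the vector of $r$ stored values by $M$. The factors in \eqref{eq:product} may be exact flows over any real or complex time, implicit solves $(I+cX_i)^{-1}$ with $\Re c>0$, or explicit evaluations. Thus exponential splittings, ADI methods, implicit-explicit methods and their multistep, multistage, locally extrapolated and corrected variants are included. The matrix $S(k)$ is a starting procedure or processor, so \eqref{eq:order} also covers effective order. The condition on $M_0$ is the usual simplicity of the principal root. It holds for every consistent one-step method ($r=1$).

\begin{theorem}[Attainable Order]\label{thm:main}
Let $d\ge2$ and $\alpha_1,\dots,\alpha_d\in[0,\pi/2]$.
\begin{enumerate}
\item[(a)] Suppose at most one $\alpha_i$ equals $\pi/2$. For every $p$ there is a one-step splitting method $R$ of order $p$, with $S(k)=I$ and real weights, such that
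\[
\|R(X_1,\dots,X_d)\|\le1\qquad\text{for all }X_i\in\Sec(\alpha_i),\text{ on every Hilbert space.}
\]
It can be built from the flows $e^{-hX_i}$ alone, or from the backward Euler solves $(I+hX_i)^{-1}$ alone, with a single number $h>0$.
\item[(b)] Suppose at least two $\alpha_i$ equal $\pi/2$. Then no unconditionally stable splitting method has order three. Strang's method attains order two.
\end{enumerate}
\end{theorem}

Part (a) is Theorem \ref{thm:stab}, and part (b) follows from Theorem \ref{thm:barrier}. For a contraction $\Phi$ on $H$ and an integer $N\ge1$, define
\begin{gather*}
\delta(x)^2=\|x\|^2-\|\Phi x\|^2,\qquad \delta_*(y)^2=\|y\|^2-\|\Phi^*y\|^2,\\
\D(x)^2=\sum_{j=0}^{N-1}\delta(\Phi^jx)^2,\qquad \D_*(y)^2=\sum_{j=0}^{N-1}\delta_*(\Phi^{*j}y)^2.
\end{gather*}
Here $\delta$ and $\delta_*$ are the seminorms given by the defect operators of Sz.-Nagy and Foias \cite{NF}. Both sums telescope, giving the energy identities
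\begin{equation}\label{eq:energy}
\|\Phi^Nx\|^2+\D(x)^2=\|x\|^2,\qquad \|\Phi^{*N}y\|^2+\D_*(y)^2=\|y\|^2.
\end{equation}

\begin{lemma}\label{lem:absorb}
Let $0\le\vartheta\le1$, and let $K$ be an operator with $|(Kx,y)|\le\vartheta\,\D(x)\D_*(y)$ for all $x,y\in H$. Then $R=\Phi^{2N}+K$ satisfies
\[
\|Rx\|^2+(1-\vartheta^2)\D(x)^2\le\|x\|^2 .
\]
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality and \eqref{eq:energy},
\[
|(Rx,y)|\le\|\Phi^Nx\|\,\|\Phi^{*N}y\|+\vartheta\D(x)\D_*(y)
\le\big(\|\Phi^Nx\|^2+\vartheta^2\D(x)^2\big)^{1/2}\|y\|.
\]
Take $y=Rx$ and use \eqref{eq:energy} again.
\end{proof}

\section{Notation and Preliminaries}\label{sec:prelim}

If $X$ is maximal accretive, then $e^{-X}$, $(I+X)^{-1}$ and $2(I+X)^{-1}-I$ are contractions. If $X\in\Sec(\alpha)$ with $\alpha<\pi/2$, then $X$ and $X^*$ are associated with a closed sectorial form and its adjoint. Consequently, see Kato \cite[Chapter VI, \S\S1--2]{Kato},
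\begin{equation}\label{eq:sector}
|(Xu,v)|\le\kappa\,\big(\Re(Xu,u)\big)^{1/2}\big(\Re(X^*v,v)\big)^{1/2},\qquad\kappa=1+\tan\alpha,
\end{equation}
for $u$ in the domain of $X$ and $v$ in the domain of $X^*$. The next lemma bounds the change made by a sectorial substep in terms of the energy it dissipates.

\begin{lemma}\label{lem:sector}
Let $X\in\Sec(\alpha)$ with $\alpha<\pi/2$, and let $U=e^{-X}$ or $U=(I+X)^{-1}$. Let $\Phi=W'UW$, where $W$ and $W'$ are contractions. Then for all $x,y\in H$ and $N\ge1$,
\begin{gather}
|(W'(I-U)Wx,y)|\le\kappa\,\delta(x)\delta_*(y),\label{eq:one}\\
\|(I-U^N)Wx\|\le\kappa\sqrt N\,\delta(x),\qquad
\|(I-U^N)^*W'^*y\|\le\kappa\sqrt N\,\delta_*(y).\label{eq:many}
\end{gather}
\end{lemma}

\begin{proof}
Put $\delta_U(x)^2=\|x\|^2-\|Ux\|^2$, and define $\delta_{U^*}$ likewise. We first show that
\begin{equation}\label{eq:U}
|((I-U)x,y)|\le\kappa\,\delta_U(x)\delta_{U^*}(y).
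\end{equation}
Let $U=e^{-X}$. By density we may take $x$ and $y$ in the domains of $X$ and $X^*$. With $u(t)=e^{-tX/2}x$ and $v(t)=e^{-tX^*/2}y$,
\[
((I-U)x,y)=\int_0^1(Xu,v)\,dt,\qquad
\int_0^1\Re(Xu,u)\,dt=\|x\|^2-\|e^{-X/2}x\|^2\le\delta_U(x)^2 ,
\]
and similarly for $v$. Then \eqref{eq:sector} and the Cauchy-Schwarz inequality give \eqref{eq:U}.

Let $U=(I+X)^{-1}$. With $u=Ux$ and $v=U^*y$,
\[
((I-U)x,y)=(Xu,v)+(Xu,X^*v),\qquad \delta_U(x)^2=2\Re(Xu,u)+\|Xu\|^2,
\]
and similarly for $v$. The same two inequalities give \eqref{eq:U}.

Next, by \eqref{eq:U} and telescoping,
\[
|((I-U^N)x,y)|\le\sum_{j=0}^{N-1}|((I-U)x,U^{*j}y)|
\le\kappa\,\delta_U(x)\sum_{j=0}^{N-1}\delta_{U^*}(U^{*j}y)\le\kappa\sqrt N\,\delta_U(x)\|y\|.
\]
The same holds for the adjoints. Finally, $\delta_U(Wx)\le\delta(x)$ and $\delta_{U^*}(W'^*y)\le\delta_*(y)$, since $W$ and $W'$ are contractions.
\end{proof}

For the version with backward Euler solves, we need a substitute for the exact flow of the one operator that is not sectorial. The proof is in the Appendix.

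\begin{lemma}\label{lem:poly}
For every $p$ there is a real polynomial $\phi$ such that $\phi(1/(1+z))=e^{-z}+O(z^{p+1})$ as $z\to0$, and $\|\phi((I+X)^{-1})\|\le1$ for every maximal accretive $X$.
\end{lemma}

Order conditions are handled in the finite dimensional algebra $\mathcal A_p$ of real polynomials in the non-commuting symbols $X_1,\dots,X_d$, where words of length greater than $p$ are set to zero. By Taylor expansion, each product of substeps defines an element of $\mathcal A_p$. Put
\[
Z=X_1+\dots+X_d .
\]
A one-step method $R$ with $R=e^{-Z}$ in $\mathcal A_p$ has order $p$, with $S(k)=I$.

The words of length at most $p$ in the letters $Z,X_2,\dots,X_d$ form a basis of $\mathcal A_p$. Let $\mathcal W$ be the set of those that are not powers of $Z$. Each has a unique representation
\begin{equation}\label{eq:word}
\word=Z^{l_0}X_{i_1}Z^{l_1}\cdots X_{i_m}Z^{l_m},\qquad m\ge1,\quad i_1,\dots,i_m\ge2,\quad l_0,\dots,l_m\ge0.
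\end{equation}
The span $\mathcal I$ of $\mathcal W$ is the ideal of elements that vanish when $X_2=\dots=X_d=0$.

\section{Stability of the variable step method of order $p$}\label{sec:stab}

Number the operators so that $\alpha_2,\dots,\alpha_d<\pi/2$, and let $\kappa=1+\max_{i\ge2}\tan\alpha_i$. For an integer $N$, to be chosen, put $h=1/(2N)$. The substeps are either
\[
U_i=e^{-hX_i}\quad(1\le i\le d),
\]
or
\[
U_1=\phi\big((I+hX_1)^{-1}\big),\qquad U_i=(I+hX_i)^{-1}\quad(2\le i\le d).
\]
In both cases they are contractions. The underlying first order splitting is
\[
\Phi=U_d\cdots U_1=W_i'U_iW_i,\qquad W_i=U_{i-1}\cdots U_1,\quad W_i'=U_d\cdots U_{i+1}.
\]
Let $\pi_0,\dots,\pi_p$ be the real polynomials of degree at most $p$ determined by
\[
\int_0^1\pi_l(t)\frac{(-t/2)^n}{n!}\,dt=\begin{cases}1,&n=l,\\0,&n\ne l,\end{cases}\qquad0\le n\le p.
\]
The correction is assembled from the blocks
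\[
P_l=\frac1N\sum_{j=0}^{N-1}\pi_l\Big(\frac jN\Big)\Phi^j,\qquad
E_i=2N\,W_i'(I-U_i)W_i,\qquad
D_i=2\,W_i'(I-U_i^N)W_i ,
\]
where $0\le l\le p$ and $2\le i\le d$. The block $P_l$ stands in for $Z^l$, and both $E_i$ and $D_i$ stand in for $X_i$. To the word \eqref{eq:word} we assign
\[
K_\word=\begin{cases}
P_{l_0}E_{i_1}P_{l_1},&m=1,\\
P_{l_0}D_{i_1}P_{l_1}\cdots D_{i_m}P_{l_m},&m\ge2 .
\end{cases}
\]
The method is
\begin{equation}\label{eq:R}
R=\Phi^{2N}+\sum_{\word\in\mathcal W}\gamma_\word K_\word .
\end{equation}
The weights $\gamma_\word$ solve a linear system that does not involve the operators. In this section, $C$ and $N_0$ denote constants depending only on $p$ and $d$.

\begin{lemma}[order conditions]\label{lem:weights}
For $N\ge N_0$ there are unique real numbers $\gamma_\word$ such that $R=e^{-Z}$ in $\mathcal A_p$. They satisfy $|\gamma_\word|\le C/N$.
\end{lemma}

\begin{proof}
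All computations are in $\mathcal A_p$, with a fixed norm. We have $\log U_i=-hX_i+O(h^2)$ and $\log\Phi=-hZ+O(h^2)$. Hence, uniformly for $0\le j\le2N$,
\begin{equation}\label{eq:jets}
\Phi^j=e^{-jhZ}+O(h),\qquad U_i^N=e^{-X_i/2}+O(h).
\end{equation}
The sum defining $P_l$ is a Riemann sum, and $W_i,W_i'=1+O(h)$. Thus
\[
P_l=\int_0^1\pi_l(t)e^{-tZ/2}dt+O(h)=Z^l+O(h),\quad
E_i=X_i+O(h),\quad D_i=2(1-e^{-X_i/2})+O(h).
\]
It follows that $K_\word=K_\word^\infty+O(h)$, where $K_\word^\infty$ is independent of $N$ and equals $\word$ plus a combination of longer words of $\mathcal W$. The elements $K_\word^\infty$ therefore form a basis of $\mathcal I$.

Each $K_\word$ lies in $\mathcal I$, since it contains a factor $1-U_i$ with $i\ge2$. So for $N\ge N_0$ the $K_\word$ also form a basis of $\mathcal I$, with coordinate functionals bounded independently of $N$.

When $X_2=\dots=X_d=0$, we have $\Phi^{2N}=U_1^{2N}=e^{-X_1}$ in $\mathcal A_p$, by Lemma \ref{lem:poly} in the backward Euler case. Hence $e^{-Z}-\Phi^{2N}\in\mathcal I$. This element is $O(h)$ by \eqref{eq:jets}, and the $\gamma_\word$ are its coordinates.
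\end{proof}

The weights are small. The next lemma shows that the dissipation controls each $K_\word$, with a constant that does not grow with $N$.

\begin{lemma}\label{lem:control}
Let $X_1$ be maximal accretive and $X_i\in\Sec(\alpha_i)$ for $i\ge2$. For all $N\ge1$, $\word\in\mathcal W$ and $x,y\in H$,
\[
|(K_\word x,y)|\le C\kappa^2\,\D(x)\D_*(y).
\]
\end{lemma}

\begin{proof}
We use $\sum_{j<N}\delta(\Phi^jx)\le\sqrt N\,\D(x)$ and its analogue for $\delta_*$. If $m=1$, then \eqref{eq:one} gives
\[
|(K_\word x,y)|\le\frac C{N^2}\sum_{j,j'=0}^{N-1}2N\kappa\,\delta(\Phi^jx)\,\delta_*(\Phi^{*j'}y)\le C\kappa\,\D(x)\D_*(y).
\]
If $m\ge2$, then \eqref{eq:many} gives
\[
\|D_{i_m}P_{l_m}x\|\le\frac CN\sum_{j=0}^{N-1}\kappa\sqrt N\,\delta(\Phi^jx)\le C\kappa\,\D(x),
\]
and in the same way $\|(P_{l_0}D_{i_1})^*y\|\le C\kappa\,\D_*(y)$. The factors between $D_{i_1}$ and $D_{i_m}$ satisfy $\|P_l\|\le C$ and $\|D_i\|\le4$, and there are at most $2p$ of them.
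\end{proof}

Now let $0=t_0<t_1<\cdots$ be any time grid, with $k_n=t_{n+1}-t_n$. Write $R(k)=R(kA_1,\dots,kA_d)$, and let $\D_n$ be the dissipation $\D$ for the step $k_n$. Let $b_\nu>0$ and $c_\nu\in(0,1)$ be the weights and nodes of a Gauss rule on $[0,1]$ that is exact for degree $p-1$. The variable step method for \eqref{eq:ivp} is
\begin{equation}\label{eq:scheme}
u_{n+1}=R(k_n)u_n+k_n\sum_\nu b_\nu R\big((1-c_\nu)k_n\big)f(t_n+c_\nu k_n).
\end{equation}

\begin{theorem}[Variable Step, Long Time Stability]\label{thm:stab}
There is $C_0=C_0(p,d)$ such that, for $N\ge C_0\kappa^2$, the method \eqref{eq:R} has order $p$ and
\begin{equation}\label{eq:onestep}
\|Rx\|^2+\tfrac34\D(x)^2\le\|x\|^2
\end{equation}
for all maximal accretive $X_1$ and all $X_i\in\Sec(\alpha_i)$, $i\ge2$. For any sequence of time steps, the solution of \eqref{eq:scheme} satisfies
\[
\|u_n\|\le\|u_0\|+\sum_{j=0}^{n-1}k_j\sum_\nu b_\nu\|f(t_j+c_\nu k_j)\|,
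\]
and, when $f=0$,
\[
\|u_n\|^2+\frac34\sum_{j=0}^{n-1}\D_j(u_j)^2\le\|u_0\|^2 .
\]
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:weights} and \ref{lem:control}, the method has order $p$ for $N\ge N_0$, and $K=\sum\gamma_\word K_\word$ satisfies
\[
|(Kx,y)|\le\frac{C\kappa^2}N\,\D(x)\D_*(y).
\]
Take $C_0=\max\{N_0,2C\}$. Lemma \ref{lem:absorb} with $\vartheta=1/2$ yields \eqref{eq:onestep}. The classes $\Sec(\alpha)$ are invariant under multiplication by $k>0$, and the energy in \eqref{eq:onestep} does not depend on $k$. Summation over the steps gives the last two estimates.
\end{proof}

\noindent\textbf{Remark}: For fixed $p$ and $d$, one step costs $O(\kappa^2)$ substeps. The theorem applies, for example, to the splitting of advection from diffusion at any viscosity, and to ADI methods for $-\sum_i\partial_i(a_i(x)\partial_iu)$, with bounded, uniformly positive coefficients, in any number of directions.

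\section{Variable Time-step Error Analysis}\label{sec:error}

Let $A=A_1+\dots+A_d$. Let $\mathcal V_m$ be the space of those $x\in H$ on which all products of at most $m$ of the operators $A_i$ are defined. We set
\[
|x|_0=\|x\|,\qquad |x|_m=\sum_{i_1,\dots,i_m}\|A_{i_1}\cdots A_{i_m}x\|,
\]
and give $\mathcal V_m$ the norm $\sum_{j\le m}|x|_j$. In this section $R$ is a fixed method from Theorem \ref{thm:stab}, and $C$ depends only on that method and the Gauss rule. The following expansion is of the type used by Hansen and Ostermann \cite{HOa}.

\begin{lemma}[consistency]\label{lem:consistency}
For $0\le m\le p+1$, $x\in\mathcal V_m$ and $k>0$,
\[
\Big\|R(k)x-\sum_{j<m}\frac{(-kA)^j}{j!}x\Big\|\le Ck^m|x|_m .
\]
\end{lemma}

\begin{proof}
The operator $R(k)$ is a linear combination of products of the contractions $e^{-hkA_i}$ or $(I+hkA_i)^{-1}$. We claim that each such product, applied to $x$, differs from its Taylor polynomial of degree less than $m$ by at most $Ck^m|x|_m$.

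For a single factor $U$ this follows from Taylor's formula with integral remainder, or from the finite geometric series:
\[
\Big\|Ux-\sum_{j<m}a_j(kA_i)^jx\Big\|\le Ck^m\|A_i^mx\|,
\]
where the $a_j$ are the Taylor coefficients. For a product $BU$, multiply this by the contraction $B$. Then apply the claim for $B$, with $m-j$ in place of $m$, to $A_i^jx$, noting that $|A_i^jx|_{m-j}\le|x|_m$. The claim follows by induction on the number of factors. Since $R=e^{-Z}$ in $\mathcal A_p$, the Taylor polynomials add up to the stated sum.
\end{proof}

\begin{theorem}\label{thm:error}
Let the solution of \eqref{eq:ivp} satisfy $u\in C^j([0,T];\mathcal V_{p+1-j})$ for $0\le j\le p+1$. Then, for any sequence of time steps and $t_n\le T$, the solution of \eqref{eq:scheme} satisfies
\[
\|u(t_n)-u_n\|\le C\,|||u|||\sum_{j=0}^{n-1}k_j^{p+1}\le C\,t_n\,|||u|||\max_{j<n}k_j^p,\qquad
|||u|||=\max_{[0,T]}\sum_{j=0}^{p+1}|u^{(j)}|_{p+1-j}.
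\]
\end{theorem}

\noindent\textbf{Remark}: There is no restriction on the steps or on their ratios. In a bounded domain, membership in $\mathcal V_m$ includes compatibility conditions at the boundary. If these fail, the order may be reduced, as with other splittings. Stability is unaffected.

\begin{proof}
Since $f=u'+Au$, we have $|f^{(l)}|_{p-l}\le|||u|||$ for $0\le l\le p$. Fix a step $[t,t+k]$. Differentiating \eqref{eq:ivp} gives
\[
u^{(j)}=(-A)^ju+\sum_{i+l=j-1}(-A)^if^{(l)} .
\]
So by Taylor's formula, up to an error of norm at most $Ck^{p+1}|||u|||$, the value $u(t+k)$ equals
\begin{equation}\label{eq:taylor}
\sum_{j\le p}\frac{(-kA)^j}{j!}u(t)+\sum_{i+l\le p-1}\frac{k^{i+l+1}}{(i+l+1)!}(-A)^if^{(l)}(t).
\end{equation}
By Lemma \ref{lem:consistency}, the first sum equals $R(k)u(t)$ up to an error of the same size.

In the forcing term of \eqref{eq:scheme}, expand $f(t+c_\nu k)$ to degree $p-1$, and apply Lemma \ref{lem:consistency} to $f^{(l)}(t)$ with $m=p-l$. Again up to an error of the same size, that term equals
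\[
\sum_{i+l\le p-1}k^{i+l+1}\Big(\sum_\nu b_\nu\frac{(1-c_\nu)^ic_\nu^l}{i!\,l!}\Big)(-A)^if^{(l)}(t).
\]
The quadrature is exact, so the inner sum is $1/(i+l+1)!$, and we obtain the second sum in \eqref{eq:taylor}. Since $\|R(k_j)\|\le1$,
\[
\|u(t_{j+1})-u_{j+1}\|\le\|u(t_j)-u_j\|+Ck_j^{p+1}|||u||| .
\]
Summation over $j$ completes the proof.
\end{proof}

\section{The Order Barrier}\label{sec:barrier}

We now suppose that two of the angles equal $\pi/2$. Setting the other operators to zero leaves a splitting method $M(X,Y)$ for two operators, of at least the same order. Theorem \ref{thm:main}(b) is therefore a consequence of the following result.

\begin{theorem}[Order Barrier]\label{thm:barrier}
Let $M(X,Y)$ be a splitting method of order three in which each product \eqref{eq:product} has at most $L$ factors depending on $Y$. For every $\rho>2L$ there are accretive complex $2\times2$ matrices $X,Y$ with $\|X\|,\|Y\|<\rho$ such that $M(X,Y)$ has an eigenvalue of modulus greater than one.
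\end{theorem}

\noindent\textbf{Remark}: Up to a constant factor, the bound $2L$ is the stability limit of explicit methods. Indeed, $|1-z+z^2/2-z^3/6|\le1$ for $\Re z\ge0$, $|z|\le1$. So $n$ equal substeps of the third order Taylor method for $X+Y$, for which we may take $L=3n$, are stable when $\|X\|,\|Y\|\le L/6$.

\medskip
We argue by contradiction. In Lemmas \ref{lem:F}--\ref{lem:rigid}, $M$ has order three and
\begin{equation}\label{eq:assume}
M(X,Y)\text{ has spectral radius}\le1\text{ for all accretive }2\times2\text{ matrices of norm}<\rho .
\end{equation}
These lemmas show that $M$ must then reproduce the exact frequencies whenever $X$ and $Y$ nearly cancel. The argument is a boundary Schwarz lemma, in the spirit of Burns and Krantz \cite{BK}. An inequality of Bernstein type then shows that $L$ substeps cannot do this when $X$ and $Y$ are large. As before, $Z=X+Y$.

\begin{lemma}\label{lem:F}
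There is a power series $F(X,Y)$ in two non-commuting variables, with scalar coefficients, no constant term, and absolutely convergent for small $\|X\|,\|Y\|$, with the following properties.
\begin{enumerate}
\item[(i)] For small accretive $2\times2$ matrices, every eigenvalue $\sigma$ of $F(X,Y)$ has $\Re\sigma\ge0$.
\item[(ii)] For scalars, $F-Z$ has no Taylor terms of degree less than $4$. For $2\times2$ matrices, $\tr F-\tr Z$ has no Taylor terms of degree less than $4$, and $\det F-\det Z$ has none of degree less than $5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $M=\sum_\word M_\word\otimes\word(X,Y)$ over all words in $X,Y$. For small $\epsilon>0$, this series lies in the Banach algebra with norm $\sum\|M_\word\|\epsilon^{|\word|}$, and the norm of $M-M_0$ tends to zero with $\epsilon$. Let $\ell$ be the row vector with $\ell M_0=\ell$ and $\ell e=1$. Take a small circle about $1$ that separates $1$ from the other eigenvalues of $M_0$. For small $\epsilon$, the series
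\[
\Pi=\frac1{2\pi i}\oint(\zeta-M)^{-1}d\zeta,\qquad \Psi=(\ell\Pi Me)(\ell\Pi e)^{-1},\qquad F=-\log\Psi
\]
converge absolutely, since $\ell\Pi e$ and $\Psi$ have constant term $1$.

Evaluate them at small $n\times n$ matrices, reading $\ell$ and $e$ as $\ell\otimes I$ and $e\otimes I$. The projection $\Pi$ has rank $n$, because $1$ is a simple eigenvalue of $M_0$. Since $\ell\Pi e$ is invertible, the rows of $\ell\Pi$ form a basis of the row space of $\Pi$. That space is invariant under right multiplication by $M$. Hence
\[
\ell\Pi M=\Psi\,\ell\Pi .
\]
In particular, $e^{-\sigma}$ is an eigenvalue of $M$ for each eigenvalue $\sigma$ of $F$, and (i) follows from \eqref{eq:assume}.

Now multiply \eqref{eq:order}, at the arguments $(kX,kY)$, by $\ell\Pi$. With $B=\ell\Pi S(k)\to I$ we obtain $B^{-1}\Psi B=e^{-kZ}+O(k^4)$. Thus $F(kX,kY)$ is similar to $kZ+O(k^4)$ for all $X,Y$, which gives (ii).
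\end{proof}

Substitute $Y=Z-X$ and sort the words by their degree in $Z$:
\begin{equation}\label{eq:expand}
F=F_0(X)+F_1+O(\|Z\|^2),\qquad F_1=\sum_{i,j\ge0}m_{ij}X^iZX^j .
\end{equation}
For small scalars, define
\[
q(w,a)=F(w,a-w),\qquad m(v,w)=\sum_{i,j}m_{ij}v^iw^j,\qquad g(w)=m(w,w),\qquad b(w)=m(0,w)\,m(w,0).
\]
In a basis where $X=\diag(x_1,x_2)$, the entries of $F_1$ are $m(x_i,x_j)Z_{ij}$. Also $q(w,a)=F_0(w)+g(w)a+O(a^2)$. By Lemma \ref{lem:F}(ii),
\begin{equation}\label{eq:q}
q(w,a)=a+O(|w|^4+|a|^4),\qquad g(w)=1+O(w^3).
\end{equation}
We test the method on the matrices
\begin{equation}\label{eq:test}
X=\begin{pmatrix}0&\varepsilon\\-\varepsilon&w\end{pmatrix},\qquad
Y=\begin{pmatrix}s&-\varepsilon\\\varepsilon&a-w\end{pmatrix},\qquad
Z=\begin{pmatrix}s&0\\0&a\end{pmatrix}.
\end{equation}
Both $X$ and $Y$ are accretive if $\varepsilon$ is real, $s$ is imaginary and $0\le\Re w\le\Re a$. Conjugation by $\diag(1,-1)$ changes the sign of $\varepsilon$. So the diagonal entries of $F$ are even in $\varepsilon$ and the other two are odd. In particular, $\tr F$ and $\det F$ are holomorphic in $(\eta,s,w,a)$, where $\eta=\varepsilon^2$. At $\eta=0$ we have $F=\diag(q(0,s),q(w,a))$. Define the holomorphic function
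\[
\Lambda(s,w,a)=\frac{\partial}{\partial\eta}\det\big(F-q(0,s)I\big)\Big|_{\eta=0}
=\Big(\frac{\partial\det F}{\partial\eta}-q(0,s)\frac{\partial\tr F}{\partial\eta}\Big)\Big|_{\eta=0}.
\]

\begin{lemma}\label{lem:Lambda}
$\Lambda(0,w,a)=\partial_s\Lambda(0,w,a)=0$ for all small $w$ and $a$.
\end{lemma}

\begin{proof}
Since $Z$ does not depend on $\eta$, Lemma \ref{lem:F}(ii) shows that $\Lambda$ has no Taylor terms of degree less than $3$. Fix real numbers $0<w_0<a_0$ and let $(w,a)=\lambda(w_0,a_0)$. By \eqref{eq:q}, $q(w,a)=a_0\lambda+O(\lambda^4)$. Hence
\[
h_0(\lambda)=\frac{\Lambda(0,w,a)}{q(w,a)}=O(\lambda^2),\qquad
h_1(\lambda)=\frac{\partial_s\Lambda(0,w,a)}{q(w,a)}=O(\lambda)
\]
are holomorphic near $\lambda=0$.

Fix a small $\lambda$ with $\Re\lambda>0$. For $(\eta,s)$ near zero, $F$ has a simple eigenvalue $\sigma$ near zero, holomorphic in $(\eta,s)$. Differentiating $\det(F-\sigma I)=0$ with respect to $\eta$ gives
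\begin{equation}\label{eq:sigma}
\sigma=q(0,s)+\eta\,\frac{\Lambda(s,w,a)}{q(w,a)-q(0,s)}+O(\eta^2).
\end{equation}
By Lemma \ref{lem:F}(i), $\Re\sigma\ge0$ for $\eta\ge0$ and imaginary $s$.

First take $s=0$ and $\eta\downarrow0$. This shows that $\Re h_0(\lambda)\ge0$ for all small $\lambda$ with $\Re\lambda>0$. A leading term $c\lambda^n$ with $c\neq0$ and $n\ge2$ has negative real part along some ray in the open right half-plane. Therefore $h_0\equiv0$.

Next take $s=\pm it$ and $\eta=t^2$, with $t\downarrow0$. Since $h_0=0$, \eqref{eq:q} and \eqref{eq:sigma} give
\[
\sigma=\pm it\pm it^3h_1(\lambda)+O(t^4),\qquad 0\le\Re\sigma=\mp t^3\Im h_1(\lambda)+O(t^4).
\]
So $h_1$ is real on an open set, hence constant. As $h_1(0)=0$, we have $h_1\equiv0$.

The holomorphic functions $\Lambda(0,\cdot,\cdot)$ and $\partial_s\Lambda(0,\cdot,\cdot)$ thus vanish for all small real $0<w<a$. This is an open subset of $\mathbb R^2$, so they vanish identically.
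\end{proof}

\begin{lemma}[rigidity]\label{lem:rigid}
$F_0\equiv0$ and $b\equiv g\equiv1$.
\end{lemma}

\begin{proof}
For $s=0$ in \eqref{eq:test}, write the entries of $F$ as
\[
F_{11}=\eta\mu+O(\eta^2),\qquad F_{12}=\varepsilon\beta_1+O(\varepsilon^3),\qquad
F_{21}=\varepsilon\beta_2+O(\varepsilon^3),\qquad F_{22}=q+O(\eta),
\]
where $\mu,\beta_1,\beta_2,q$ are holomorphic functions of $(w,a)$. By Lemma \ref{lem:Lambda},
\[
0=\Lambda(0,w,a)=\mu q-\beta_1\beta_2 .
\]
By \eqref{eq:q}, $(w,q)$ are local coordinates near the origin. One of $\beta_1,\beta_2$ must vanish identically on the curve $q=0$, and so equals $q$ times a holomorphic function. At $a=0$ we have $Z=0$ and $F=F_0(X)$. Hence
\[
q(w,0)=F_0(w),\qquad\beta_1(w,0)=-\beta_2(w,0)=F_0(w)/w .
\]
Thus $F_0(w)/w$ is a holomorphic multiple of $F_0(w)$ near $w=0$. This forces $F_0\equiv0$.

By \eqref{eq:expand} and \eqref{eq:q}, the part of $\det(F-q(0,s)I)$ that is quadratic in $(s,a)$ is now $\det(F_1-sI)$. We compute it, for small $w\ne0$ and $\eta\to0$, in an eigenbasis of $X$. The eigenvalues of $X$ are $x_1=\eta/w+O(\eta^2)$ and $x_2=w-x_1$. The spectral projection $(X-x_2I)/(x_1-x_2)$ for $x_1$ has diagonal entries $1+\eta/w^2$ and $-\eta/w^2$, up to $O(\eta^2)$. So the entries of $Z$ in the eigenbasis satisfy, up to $O(\eta^2)$,
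\[
Z_{11}=s+\frac\eta{w^2}(s-a),\qquad Z_{22}=a-\frac\eta{w^2}(s-a),\qquad
Z_{12}Z_{21}=Z_{11}Z_{22}-sa=-\frac\eta{w^2}(s-a)^2 .
\]
Since $g(x_1)=1+O(\eta^3)$,
\begin{align*}
\det(F_1-sI)&=\big(g(x_1)Z_{11}-s\big)\big(g(x_2)Z_{22}-s\big)-m(x_1,x_2)\,m(x_2,x_1)\,Z_{12}Z_{21}\\
&=\frac\eta{w^2}\Big[(s-a)\big(g(w)a-s\big)+b(w)(s-a)^2\Big]+O(\eta^2).
\end{align*}
The bracket, divided by $w^2$, is the part of $\Lambda$ that is quadratic in $(s,a)$. By Lemma \ref{lem:Lambda}, its coefficients of $a^2$ and of $sa$ vanish. That is, $b-g=0$ and $g+1-2b=0$. Hence $b=g=1$.
\end{proof}

\noindent\textbf{Remark}: The function $1/g$ plays the role of the $G$-matrix. The Peaceman--Rachford method has $1/g(w)=1-w^2/4$. For skew-Hermitian $X$ this gives $I+X^*X/4$, the matrix of the step dependent norm $\|(I+X/2)u\|$ in which that method is stable. At order three, Lemma \ref{lem:rigid} rules out such dependence on the step.

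\begin{proof}[Proof of Theorem \ref{thm:barrier}]
Assume \eqref{eq:assume}. For complex $\theta$, let
\[
Q_\theta=\begin{pmatrix}\sin^2\theta&\sin\theta\cos\theta\\\sin\theta\cos\theta&\cos^2\theta\end{pmatrix},\qquad
\widehat M(w,\theta)=M(wQ_0,-wQ_\theta).
\]
Since $Q_\theta^2=Q_\theta$, every factor depending on $Y$ has the form
\begin{equation}\label{eq:affine}
\varphi(-wQ_\theta)=\varphi(0)I+\big(\varphi(-w)-\varphi(0)\big)Q_\theta .
\end{equation}
Thus $\widehat M$ is entire in $\theta$, and holomorphic in $w$ on a connected neighborhood $\Omega$ of the imaginary axis.

\emph{Step 1: small $w$.} Here $Z=-w\theta\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)+O(\theta^2)$. By \eqref{eq:expand} and $F_0=0$,
\[
F=-w\theta\begin{pmatrix}0&m(0,w)\\m(w,0)&0\end{pmatrix}+O(\theta^2).
\]
Since $b(w)=1$, for small $w\ne0$ the eigenvalues of $F$ are $\pm w\theta+O(\theta^2)$. So $\widehat M(w,\theta)$ has an eigenvalue $1+w\theta+O(\theta^2)$.

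\emph{Step 2: continuation to large $w$.} Expand
\[
\chi(\xi,\theta;w)=\det\big((1+\xi)I-\widehat M(w,\theta)\big)
\]
into homogeneous polynomials in $(\xi,\theta)$, with coefficients holomorphic in $w\in\Omega$. Let $\chi_n$, of degree $n$, be the lowest one that is not identically zero. Inserting the eigenvalue from Step 1 and comparing powers of $\theta$ gives
\[
\chi_n(w,1;w)=0
\]
for small $w$, and hence for all $w\in\Omega$.

The points $w$ where all coefficients of $\chi_n$ vanish are isolated. Choose $\omega\in(2L,\rho)$ such that $i\omega$ is not one of them. As $\theta\to0$, the functions $\xi\mapsto\theta^{-n}\chi(\theta\xi,\theta;i\omega)$ converge locally uniformly to the nonzero polynomial $\chi_n(\xi,1;i\omega)$, which vanishes at $\xi=i\omega$. By Hurwitz's theorem, $\widehat M(i\omega,\theta)$ has an eigenvalue $1+i\omega\theta+o(\theta)$. In particular,
\begin{equation}\label{eq:lower}
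\widehat M(i\omega,-it)\text{ has an eigenvalue }1+\omega t+o(t),\qquad t\downarrow0 .
\end{equation}

\emph{Step 3: counting substeps.} The entries of $Q_\theta$ are linear combinations of $1$, $z$ and $z^{-1}$, where $z=e^{-2i\theta}$. By \eqref{eq:affine}, $T(z)=z^L\widehat M(i\omega,\theta)$ is a matrix polynomial in $z$. For real $\theta$, the matrices $i\omega Q_0$ and $-i\omega Q_\theta$ are skew-Hermitian, of norm $\omega<\rho$. So \eqref{eq:assume} gives
\[
|\tr T(z)^j|\le2r,\qquad j=1,2,\dots,
\]
for $|z|=1$, and by the maximum principle for $|z|\le1$.

A matrix $T$ whose powers have bounded traces has spectral radius at most one. Indeed, $\sum_j\zeta^j\tr T^j=\sum_i(1-\zeta\tau_i)^{-1}$, summed over the eigenvalues $\tau_i$, then has no pole in $|\zeta|<1$. Taking $z=e^{-2t}$, we find that $\widehat M(i\omega,-it)$ has spectral radius at most $e^{2Lt}=1+2Lt+o(t)$. Since $\omega>2L$, this contradicts \eqref{eq:lower}.
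\end{proof}

For methods built from forward flows and backward Euler solves, the instability already occurs for conservative problems.

\begin{corollary}
Let $M(X,Y)$ have order three, and let all functions in \eqref{eq:product} be bounded on $\{\Re z\ge0\}$. Then $M(X,Y)$ has spectral radius greater than one for some skew-Hermitian $2\times2$ matrices $X,Y$.
\end{corollary}

\begin{proof}
Suppose not, and let $X,Y$ be given by Theorem \ref{thm:barrier}. Put $X_\lambda=\frac\lambda2(X+X^*)+\frac12(X-X^*)$, and define $Y_\lambda$ likewise. These matrices are accretive for $\Re\lambda\ge0$ and skew-Hermitian for $\Re\lambda=0$. Von Neumann's inequality \cite{NF} gives $\|\varphi(B)\|\le\sup_{\Re z\ge0}|\varphi(z)|$ for accretive $B$. So each function $\tr M(X_\lambda,Y_\lambda)^j$ is bounded and holomorphic for $\Re\lambda\ge0$. Its modulus is at most $2r$ on the imaginary axis, and so also at $\lambda=1$, by the Phragm\'en--Lindel\"of principle. As in Step 3, $M(X,Y)$ has spectral radius at most one, a contradiction.
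\end{proof}

The instability persists under refinement of the time step. With $X,Y$ from Theorem \ref{thm:barrier}, let $A_1=\bigoplus_{j\ge1}jX$ and $A_2=\bigoplus_{j\ge1}jY$. These are maximal accretive. With $k=1/j$, the norm of the discrete solution operator at time $t=1$ grows exponentially in $j$.

\section{An Explicit Third Order Method}\label{sec:example}

The number $N$ in Theorem \ref{thm:stab} was not optimized. Starting from Strang's method, $N=3$ suffices for order three.

\begin{proposition}
The method \eqref{eq:third} has order three. If $A_1$ is maximal accretive and $A_2$ is self-adjoint and nonnegative, it is a contraction for every $k>0$.
\end{proposition}

\begin{proof}
Put $a=-kA_1/6$ and $b=-kA_2/6$. For matrices, the symmetric Baker--Campbell--Hausdorff formula gives
\[
\log\Phi=a+b+\tfrac1{24}c+O(k^5),\qquad c=2[b,[b,a]]-[a,[a,b]].
\]
Hence $\Phi^6=e^{6(a+b)}+\frac14c+O(k^4)$. Since $\Phi=I+a+b+O(k^2)$ and $V=I+a+O(k^2)$,
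\[
\big[2\Phi-V,[\Phi,V]\big]=\big[a+2b,[b,a]\big]+O(k^4)=c+O(k^4).
\]
This proves order three.

For stability, let $D=V-\Phi=e^{a/2}(I-e^b)e^{a/2}$. By \eqref{eq:one} with $\kappa=1$, we have $|(Dx,y)|\le\delta(x)\delta_*(y)$. In particular, $\|Dx\|\le\delta(x)$ and $\|D^*y\|\le\delta_*(y)$. The correction in \eqref{eq:third} is
\[
K=-\tfrac14\big[\Phi-D,[\Phi,D]\big]=-\tfrac14\big(\Phi^2D-2\Phi D\Phi+D\Phi^2+D^2\Phi-2D\Phi D+\Phi D^2\big).
\]
With $\xi_j=\delta(\Phi^jx)$ and $\zeta_j=\delta_*(\Phi^{*j}y)$, estimating the six terms one by one gives
\[
|(Kx,y)|\le\frac14\begin{pmatrix}\zeta_0&\zeta_1&\zeta_2\end{pmatrix}
\begin{pmatrix}2&1&1\\1&2&0\\1&0&0\end{pmatrix}
\begin{pmatrix}\xi_0\\\xi_1\\\xi_2\end{pmatrix}\le\D(x)\D_*(y),
\]
where $N=3$. The last step holds because the matrix is symmetric with absolute row sums at most $4$. Lemma \ref{lem:absorb} with $\vartheta=1$ completes the proof.
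\end{proof}

\section{Conclusions}

For splitting methods, the attainable order is decided by the number of operators that are not sectorial. With at most one, the dissipation of a low order method absorbs a correction of any order. The resulting methods use real forward substeps and are stable, in the original norm, for all sequences of time steps. With two, second order is the limit, whatever the signs of the weights and the number of stages and steps.

Two devices lie outside Definition \ref{def:method}, and the barrier says nothing about them. One is the use of exact flows of commutators. The other is extrapolation of independent runs after they are completed, which improves the output but not the values being advanced. Open questions include the smallest number of substeps needed for order $p$, the practical efficiency of the new methods, which have not been tested numerically here, and the extension of Theorem \ref{thm:stab} to nonlinear operators.

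\appendix
\section{Proof of Lemma \ref{lem:poly}}

\begin{proof}
Choose $n$ with $2n-1\ge p$, and let $P/Q$ be the Pad\'e approximant of $e^{-z}$ with $\deg P=n-1$ and $\deg Q=n$. It has real coefficients, error $O(z^{2n})$ and no poles in $\Re z\ge0$; see Hairer and Wanner \cite[Sections IV.3--IV.4]{HW}. The polynomial $|Q(iy)|^2-|P(iy)|^2$ in the real variable $y$ has degree $2n$, has positive leading coefficient, and is $O(y^{2n})$ at zero. It is therefore a positive multiple of $y^{2n}$.

The map $J=1/(1+z)$ sends $\{\Re z\ge0\}\cup\{\infty\}$ onto the disc $\Delta=\{|J-\frac12|\le\frac12\}$. The function $\psi(J)=P(z)/Q(z)$ is holomorphic on a neighborhood of $\Delta$. On $\partial\Delta$, where $z=iy$, we have $|1-J|^2=y^2/(1+y^2)$ and $|Q(iy)|^2\le C(1+y^2)^n$. Hence, for some $c>0$,
\[
|\psi(J)|\le1-c\,|1-J|^{2n}\qquad\text{on }\partial\Delta .
\]
Write $\psi=\psi_0+(1-J)^{2n}\psi_1$, where $\psi_0$ is the Taylor polynomial of degree $2n-1$ at $J=1$. The Taylor series of $\psi_1$ at $J=\frac12$ has real coefficients and converges uniformly on $\Delta$. Let $\widetilde\psi_1$ be a partial sum with $|\psi_1-\widetilde\psi_1|\le c$ on $\Delta$, and put
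\[
\phi=\psi_0+(1-J)^{2n}\widetilde\psi_1 .
\]
Then $\phi(1/(1+z))=e^{-z}+O(z^{2n})$, and $|\phi|\le1$ on $\partial\Delta$, hence on $\Delta$. Von Neumann's inequality \cite{NF} states that a polynomial bounded by one on the unit disc maps contractions to contractions. Applied to $\zeta\mapsto\phi((1+\zeta)/2)$ and the contraction $2(I+X)^{-1}-I$, it gives $\|\phi((I+X)^{-1})\|\le1$.
\end{proof}

\end{document}
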